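\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\At{{\widetilde A}}
\newcommand\Ch{{\widehat C}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Mh{{\widehat{\mathcal M}}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Wc{{\mathcal W}}
\newcommand\lspan{\operatorname{span}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Amalgamated free products]{A short proof of Dykema's description of amalgamated
free products over finite dimensional subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Dykema's theorem that the free product of a finite von Neumann
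algebra and a II$_1$--factor, amalgamated over a finite dimensional subalgebra, is a
II$_1$--factor that can be built from free products over the scalars by compression and
dilation. The main step is to show that a certain unitary is a free Haar unitary. We deduce
this from a symmetry of the amalgamated free product. The same argument gives a lemma of
Dykema and Redelmeier on joining two matrix summands.
\end{abstract}

\maketitle

\section{Introduction}

Amalgamated free products, introduced by Voiculescu~\cite{V85}, have been a source of
subfactors since Popa's paper~\cite{Po93}. To identify the factors obtained, one often has
to compute
\[
\Mcal=A*_DB
\]
with $D$ finite dimensional. When $B$ is a II$_1$--factor, Dykema~\cite[Theorem~2.1]{D11}
found an algorithm that reduces this to free products over the scalars and rescalings. He
applied it to direct sums of interpolated free group factors and hyperfinite algebras, and
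those results were used in \cite{KS} and~\cite{GJS}.

This note gives a simpler proof of Dykema's theorem, which is stated in full as
Theorem~\ref{thm:main}. The hard part is the last one, where a unitary $w$ in a corner
$r\Mcal r$ must be shown to be a Haar unitary that is free from a given subalgebra. The
proof in~\cite{D11} expands words in $w$ and $w^*$, sorts the resulting letters according
to five conditions, and approximates each kind of letter separately. A further argument is
needed because $w$ may be an infinite sum. Related statements are proved by expanding
words in \cite[\S5]{D97} and \cite[Lemma~3.2]{DR}.

We do not expand $w$. We first enlarge the amalgam so that $r$ becomes a minimal central
projection in it. Then we adjoin a free Haar unitary $u$ under $r$ and conjugate $A$ by
$u+(1-r)$. This preserves freeness, fixes the subalgebra in question, and turns $w$ into
$wu$. Since $wu$ is a free Haar unitary, so is $w$. This is Proposition~\ref{prop:key}.
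The rest of the theorem follows from four standard lemmas, whose short proofs we include.
We prove factoriality directly, so the induction in~\cite{D11} and its appeal
to~\cite{D94} are not needed.

The algorithm and the choice of $w$ are Dykema's. Conjugating a free factor by a free
unitary that commutes with the amalgam is the device behind the deformation of Ioana,
Peterson and Popa~\cite[\S2.2]{IPP}. Invariance under multiplication by a free Haar unitary
is familiar from Nica and Speicher's theory of $R$--diagonal
elements~\cite[Lecture~15]{NS}. Enlarging the amalgam is a well known operation; see
\cite[\S1]{GGKLN}, where it is also used to reduce casework. Our contribution is to use
these ideas in place of the word analysis.

Section~\ref{sec:main} contains the theorem and its proof. In Section~\ref{sec:join} we
apply Proposition~\ref{prop:key} to the lemma from~\cite{DR} just mentioned.

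\section{Amalgamated free products in which one algebra is a II$_1$--factor}
\label{sec:main}

Every von Neumann algebra below carries a faithful normal tracial state $\tau$. Unital
inclusions preserve the traces, and corners are given the renormalized trace. We write
$W^*(X)$ for the smallest $\sigma$--weakly closed $*$--algebra containing $X$. For a unital
inclusion $D\subseteq A$, we let $E_D$ be the trace--preserving conditional expectation
and put
\[
A\ominus D=A\cap\ker E_D=\{a\in A\mid \tau(ad)=0\text{ for all }d\in D\}.
\]
This is a $D$--bimodule.

Subalgebras $A$ and $B$ of $\Mcal$ that contain $D$ are \emph{free over $D$} if every
alternating product of elements of $A\ominus D$ and $B\ominus D$ has trace zero. The set of
such products is stable under multiplication by $D$, so it is equivalent to ask that they
all lie in $\Mcal\ominus D$. If, in addition, $A$ and $B$ generate $\Mcal$, we write
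$\Mcal=A*_DB$, or $\Mcal=A*B$ when $D=\Cpx$.

We take for granted the existence and uniqueness of amalgamated free products (see
\cite{V85}, \cite{VDN}, \cite{Po93}). Uniqueness means that trace--preserving isomorphisms
$A\to A'$ and $B\to B'$ that are the identity on $D$ extend to a trace--preserving normal
isomorphism $A*_DB\to A'*_DB'$.

\begin{thm}[Dykema \cite{D11}]\label{thm:main}
Suppose $\Mcal=A*_DB$, with $D$ finite dimensional and $B$ a II$_1$--factor. Then $\Mcal$
is a II$_1$--factor, and the following hold.
\begin{enumerate}[(a)]
\item For every abelian projection $q\in D$ with central carrier $1$ in $D$,
\[
q\Mcal q=qAq*_{qDq}qBq.
\]
\end{enumerate}
In the remaining parts, $D$ is commutative, $\dim D>1$, and $p$ is a minimal projection
of $D$.
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item The algebra $\Nc_1=W^*\big((1-p)A(1-p)\cup(1-p)B(1-p)\big)$ is a II$_1$--factor, and
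\[
\Nc_1=(1-p)A(1-p)*_{(1-p)D}(1-p)B(1-p).
\]
\item Let $p_0\ne p$ be a minimal projection of $D$ with $\tau(p_0)\ge\tau(p)$, and let
$y\in B$ satisfy $y^*y=p$ and $f:=yy^*\le p_0$. With $C_A(1-p)$ denoting the central
carrier of $1-p$ in $A$, put $r=C_A(1-p)p$ and
\[
\At=(1-p)A(1-p)+\Cpx r+(p-r)A(p-r).
\]
Then $\Nc_2=W^*(\At\cup B)$ is a II$_1$--factor, and
\[
f\Nc_2f\cong f\Nc_1f*p\At p.
\]
\item If $r\neq0$, then $r\Mcal r\cong r\Nc_2r*L(\Ints)$.
\end{enumerate}
Consequently, $\Mcal$ is obtained recursively by compressions, dilations and free products
over the scalars.
\end{thm}

We begin with some notation and the four standard lemmas.

\begin{notation}
When $A$ and $B$ are free over $D$, let $\Wc(A,B)$ be the linear span of the words
\[
a_0b_1a_1\cdots b_na_n\qquad(n\ge1),
\]
where $a_0,a_n\in A$, $a_1,\ldots,a_{n-1}\in A\ominus D$ and $b_1,\ldots,b_n\in B\ominus D$.
\end{notation}

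These words have trace zero, as one sees by centering $a_0$ and $a_n$ and absorbing their
expectations into $b_1$ and $b_n$. Since $\Wc(A,B)$ is an $A$--bimodule, it lies in
$\ker E_A$. Also, $A+\Wc(A,B)$ is the $*$--algebra generated by $A$ and $B$. Applying the
normal map $\mathrm{id}-E_A$ to this algebra shows that
\begin{equation}\label{eq:dense}
\Wc(A,B)\text{ is a $\sigma$--weakly dense subspace of }W^*(A\cup B)\ominus A.
\end{equation}

\begin{lemma}\label{lem:free}
Let $\Mcal=A*_DB$.
\begin{enumerate}[(i)]
\item For a nonzero projection $e\in D$, the algebras $eAe$ and $eBe$ are free over $eDe$.
\item For an intermediate von Neumann algebra $D\subseteq C\subseteq A$, we have
$\Mcal=A*_CW^*(C\cup B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $eAe\ominus eDe\subseteq A\ominus D$, and likewise for $B$.

For (ii), note that the trace of a product is $\sigma$--weakly continuous in each factor
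separately. By~\eqref{eq:dense}, it is therefore enough to consider alternating products of
elements of $A\ominus C$ and $\Wc(C,B)$. Since $C(A\ominus C)C\subseteq A\ominus D$, such a
product is either a single element of $A\ominus C$ or an element of $\Wc(A,B)$. In both
cases it has trace zero.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $P\subseteq\Mcal$ be a von Neumann subalgebra, $e\in P$ a projection, and
$X\subseteq e\Mcal e$. Then $eW^*(P\cup X)e=W^*(ePe\cup X)$.
\end{lemma}

\begin{proof}
Let $R=W^*(ePe\cup X)$, which is contained in the left side. As $RPR=R(ePe)R\subseteq R$,
the space $P+\lspan PRP$ is a $*$--algebra. It is $\sigma$--weakly dense in $W^*(P\cup X)$,
and its compression by $e$ lies in $R$.
\end{proof}

The next lemma is a case of \cite[Theorem~1.1]{IPP}. The pinching argument goes back to
Popa~\cite{Po83}.

\begin{lemma}\label{lem:irr}
If $\Mcal=A*_DB$ with $D$ finite dimensional and $B$ a II$_1$--factor, then
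$B'\cap\Mcal=\Cpx$. Hence every von Neumann algebra between $B$ and $\Mcal$ is a
II$_1$--factor.
\end{lemma}

\begin{proof}
Choose $K$ so that $\|d\|\le K\tau(d)$ for all positive $d\in D$. Write one of the words
spanning $\Wc(B,A)$ as $b\zeta$, where $b\in B$ is its first letter, and let $e\in B$ be a
projection. For $x\in B\ominus D$, the element $e\zeta^*x\zeta e$ lies in $\Wc(B,A)$ and
so has trace zero. Taking $x=b^*eb-E_D(b^*eb)$ gives
\[
\|eb\zeta e\|_2^2=\tau\big(e\zeta^*E_D(b^*eb)\zeta e\big)
\le K\|b\|^2\|\zeta\|^2\,\tau(e)^2.
\]
For each $m$, partition $1$ into projections $e_1,\ldots,e_m\in B$ of trace $1/m$, and put
$\Phi_m(x)=\sum_je_jxe_j$. The estimate yields $\|\Phi_m(b\zeta)\|_2^2=O(1/m)$. The maps
$\Phi_m$ are contractions for $\|\cdot\|_2$, and $\Wc(B,A)$ is $\|\cdot\|_2$--dense in
$\Mcal\ominus B$ by~\eqref{eq:dense}. So $\|\Phi_m(x)\|_2\to0$ for all $x\in\Mcal\ominus B$.

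If $x\in B'\cap\Mcal$, then $x-E_B(x)$ commutes with $B$ and is thus fixed by every
$\Phi_m$. Hence $x=E_B(x)\in B'\cap B=\Cpx$.
\end{proof}

Recall that a unitary $u$ is a \emph{Haar unitary} if $\tau(u^n)=0$ for all $n\ne0$; it
then generates a copy of $L(\Ints)$. We say $u$ is free from $Q$ if $W^*(u)$ and $Q$ are
free over the scalars.

\begin{lemma}\label{lem:haar}
If $u$ is a Haar unitary free from $Q$, and $w\in Q$ is unitary, then $wu$ is a Haar
unitary free from $Q$.
\end{lemma}

\begin{proof}
Call a word $x_0u^{\eps_1}x_1\cdots u^{\eps_n}x_n$, with $n\ge1$, $x_j\in Q$ and
$\eps_j=\pm1$, \emph{reduced} if $\tau(x_j)=0$ whenever $\eps_j=-\eps_{j+1}$. Splitting the
other $x_j$ into scalar and centered parts shows that reduced words have trace zero.
Substituting $wu$ for $u$ keeps a word reduced, because each constrained letter $x_j$ is
unchanged or becomes $w^*x_jw$. Finally, every nonzero power of $wu$, and every alternating
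product of such powers with centered elements of $Q$, arises from a reduced word by this
substitution.
\end{proof}

We come to the main step. It requires neither factoriality nor finite dimensionality.

\begin{prop}\label{prop:key}
Let $\Mcal=A*_CP$, and let $r$ be a nonzero projection that is minimal and central in $C$.
Suppose $w$ is a unitary of $r\Mcal r$ lying in the $\sigma$--weakly closed linear span of
$P(1-r)Ar$. Then, in $r\Mcal r$, the element $w$ is a Haar unitary free from $rPr$.
\end{prop}

\begin{proof}
Enlarge $C=\Cpx r\oplus(1-r)C$ to $\Ch=L(\Ints)\oplus(1-r)C$, where the summand $L(\Ints)$
has unit $r$ and is generated by a Haar unitary $u$. Put
\[
\Mh=\Mcal*_C\Ch,\qquad U=u+(1-r).
\]
Then $U$ is a unitary commuting with $C$, and $u,u^*\in\Ch\ominus C$.

We claim that $A$ and $UPU^*$ are free over $C$. Take an alternating product of elements of
$A\ominus C$ and of $UPU^*\ominus C=U(P\ominus C)U^*$. Expand each $U$ and $U^*$, and absorb
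every factor $1-r$ into the adjacent element of $P\ominus C$. Each resulting term is an
alternating word in $A\ominus C$ and $P\ominus C$, with at most one $u$ or $u^*$ inserted in
each gap and at each end. The inserted letters cut this word into alternating subwords,
which belong to $\Mcal\ominus C$. So the term is an alternating product of elements of
$\Mcal\ominus C$ and $\Ch\ominus C$, and has trace zero. This proves the claim.

Thus $U^*AU$ and $P$ are free over $C$. Conjugation by $U$ is the identity on $C$, so
uniqueness gives a trace--preserving normal embedding $\theta:\Mcal\to\Mh$ with
\[
\theta(a)=U^*aU\quad(a\in A),\qquad\theta(x)=x\quad(x\in P).
\]
For $a\in(1-r)Ar$ we have $U^*aU=au$. By normality,
\[
\theta(w)=wu.
\]
By Lemma~\ref{lem:free}(i), $u$ is free from $r\Mcal r$ in $r\Mh r$. By
Lemma~\ref{lem:haar}, $wu$ is a Haar unitary free from $r\Mcal r$, and in particular from
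$rPr$. Since $\theta$ preserves the trace and fixes $rPr$ pointwise, $w$ is a Haar unitary
free from $rPr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:irr}, $\Mcal$ and $\Nc_2$ are II$_1$--factors.

(a) Freeness is Lemma~\ref{lem:free}(i). The ideal $\lspan DqD$ is all of $D$, so
$A=\lspan D(qAq)D$ and $\Mcal=W^*(B\cup qAq)$. Lemma~\ref{lem:gen} now gives
$q\Mcal q=W^*(qBq\cup qAq)$.

(b) Freeness is again Lemma~\ref{lem:free}(i). Put
\[
C=(1-p)A(1-p)+\Cpx p,\qquad \Nc=W^*(C\cup B).
\]
Since $p\in B$, Lemma~\ref{lem:gen} gives $(1-p)\Nc(1-p)=\Nc_1$. By Lemma~\ref{lem:irr},
$\Nc$ is a II$_1$--factor, and hence so is $\Nc_1$.

(c) By Lemma~\ref{lem:free}(ii), $A$ and $\Nc$ are free over $C$. By
Lemma~\ref{lem:free}(i), $pAp$ and $p\Nc p$ are then free over $pCp=\Cpx p$. As
$\Nc_2=W^*(\Nc\cup p\At p)$, Lemma~\ref{lem:gen} shows that
\[
p\Nc_2p=p\Nc p*p\At p.
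\]
Conjugation by $y\in B$ carries $p\Nc_2p$ onto $f\Nc_2f$ and $p\Nc p$ onto $f\Nc f$. The
latter equals $f\Nc_1f$, because $f\le1-p$.

(d) By Lemma~\ref{lem:free}(ii), $\Mcal=A*_{\At}\Nc_2$, and $r$ is minimal and central in
$\At$. It remains to find a suitable $w$.

Let $(v_i)_{i\in I}$ be a maximal family of nonzero partial isometries in $(1-p)Ar$ with
pairwise orthogonal initial projections. Every nonzero projection $s\le r$ of $A$ lies under
$C_A(1-p)$, so $(1-p)As\ne0$. Polar decomposition and maximality therefore give
$\sum_iv_i^*v_i=r$.

The $v_i$ and $\At$ generate $A$. Indeed, let $z=C_A(1-p)=1-p+r$. Then
$(1-z)A\subseteq\At$. Adding an index $0$ with $v_0=1-p$, we have, for $a\in A$,
\[
za=\sum_{i,j\in I\cup\{0\}}v_i^*(v_iav_j^*)v_j,
\qquad v_iav_j^*\in(1-p)A(1-p)\subseteq\At.
\]

The II$_1$--factor $\Nc_2$ contains $r$ and the projections $v_iv_i^*$ $(i\in I)$, whose
traces add up to $\tau(r)$. So there are partial isometries $x_i\in\Nc_2$ with
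$x_ix_i^*=v_iv_i^*$ and $\sum_{i\in I}x_i^*x_i=r$. The partial isometries $x_i^*v_i$ have
initial projections $v_i^*v_i$ and final projections $x_i^*x_i$, and both families
partition $r$. Hence the strongly convergent sum
\[
w=\sum_{i\in I}x_i^*v_i
\]
is a unitary of $r\Mcal r$, and $x_iw=v_i$. Thus $\Mcal=W^*(\Nc_2\cup\{w\})$, and by
Lemma~\ref{lem:gen}, $r\Mcal r$ is generated by $r\Nc_2r$ and $w$. Since
$x_i^*v_i\in\Nc_2(1-r)Ar$, Proposition~\ref{prop:key} shows that $w$ is a Haar unitary free
from $r\Nc_2r$. This proves~(d).

Finally, we check the recursion. By (a), $\Mcal$ is a dilation of a product of the same kind
with commutative amalgam, so assume $D$ is commutative. If $\dim D=1$, we have a free product
over the scalars. Otherwise, choose $p$ of least trace, so that $p_0$ and $y$ exist. By (b),
$\Nc_1$ is a product of the same kind whose amalgam has dimension $\dim D-1$, and (c) gives
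$\Nc_2$ from $\Nc_1$. If $r=0$, then $\At=A$ and $\Mcal=\Nc_2$. If $r\ne0$, then (d) gives
$\Mcal$ from $\Nc_2$.
\end{proof}

\section{Joining two matrix summands}\label{sec:join}

The following is Lemma~3.2 of~\cite{DR}, with no restriction on $D$. It is used there to
compute amalgamated free products of hyperfinite algebras; see \cite{R} for a semifinite
version. Here $B$ need not be a factor, and $(e_{ij})$ are the matrix units of $M_n(\Cpx)$.

\begin{prop}
Let $0<m<n$, and consider the block diagonal inclusion
\[
C=M_m(\Cpx)\oplus M_{n-m}(\Cpx)\oplus A_1\ \subseteq\ M_n(\Cpx)\oplus A_1=A.
\]
Let $D\subseteq C$, $\Mcal=A*_DB$ and $\Nc=W^*(C\cup B)$. If $r=e_{11}$ and $e_{nn}$ are
equivalent in $\Nc$, then $r\Mcal r\cong r\Nc r*L(\Ints)$.
\end{prop}

\begin{proof}
Choose $x\in\Nc$ with $x^*x=r$ and $xx^*=e_{nn}$. Then $w=x^*e_{n1}$ is a unitary of
$r\Mcal r$. Since $xw=e_{n1}$, we have $\Mcal=W^*(\Nc\cup\{w\})$, so $r\Nc r$ and $w$
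generate $r\Mcal r$ by Lemma~\ref{lem:gen}. Let $e=1-\sum_{j=2}^me_{jj}$. By
Lemma~\ref{lem:free}, $eAe$ and $e\Nc e$ are free over $eCe$, in which $r$ is minimal and
central. Proposition~\ref{prop:key}, applied to these two algebras, shows that $w$ is a Haar
unitary free from $r\Nc r$.
\end{proof}

\begin{remark}
The applications of Theorem~\ref{thm:main} in \cite[\S4]{D11} use only its statement, so they
stand as written. They also depend on the computations of free products of hyperfinite and
multi--matrix algebras in \cite{D93} and~\cite{D95}, which we neither use nor reprove.
\end{remark}

\end{document}
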